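\documentclass[11pt]{amsart}
\usepackage{amssymb}
\title{A telescoping parametrix for computation of heat invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}

\begin{document}

\begin{abstract}
We give a short proof of Polterovich's explicit formula for the heat
invariants $a_n(x)$ of a Riemannian surface. Powers of $\partial_t+\Delta$
applied to a Gaussian form a parametrix whose error telescopes to a single
term. The maximum principle controls this term, and the Leibniz rule then
gives the formula with its original constants. No asymptotic expansion of
the resolvent or of the heat kernel is assumed.
\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a closed Riemannian manifold $M$ of dimension $d$ with a smooth
metric $\{g_{ij}\}$, and its nonnegative Laplacian $\Delta$. Write
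$K(t,x,y)$ for the kernel of $e^{-t\Delta}$ with respect to the Riemannian
volume. The {\it heat invariants} $a_n(x)$ are the coefficients of the
Minakshisundaram--Pleijel expansion ([MP])
$$
K(t,x,x)\sim\sum_{n=0}^\infty a_n(x)\,t^{n-\frac d2},\qquad t\to0^+.
$$

Polterovich ([P1]) found an explicit formula for all $a_n(x)$, $n\ge1$, of a
surface in conformal coordinates. He later extended it to every dimension
([P2], [P3]; see also [LX]). These proofs rest on the resolvent expansion of
Agmon and Kannai ([AK]) and on their estimates for multiple commutators.

The shortest earlier proof of a formula of this kind that we know is
Weingart's ([We]). It starts from the full off-diagonal expansion of $K$ in
normal coordinates, and then uses an $\mathfrak{sl}_2$ identity and a
binomial inversion. Its outcome involves the geodesic distance, so a further
argument is needed to reach the formula of [P1] in conformal coordinates.

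The proof below needs none of these ingredients. Besides the smoothness of $K$
for $t>0$ and the fact that $e^{-t\Delta}$ solves the initial value problem
for the heat equation, it uses only the maximum principle
\begin{equation}\label{max}
\sup_M|e^{-t\Delta}f|\le\sup_M|f|.
\end{equation}
These facts do not depend on any short-time asymptotics (see [Gr]).

Fix $x\in M$ and any coordinates $y=(y_1,\dots,y_d)$ centered at $x$ such
that $g_{ij}(0)=\rho_0\delta_{ij}$ for some $\rho_0>0$. Put
$$
L=\partial_t+\Delta,\qquad
K_0(t,y)=(4\pi t)^{-d/2}e^{-\rho_0|y|^2/4t}.
$$
In section 2 we prove the following expansion.

\begin{theorem}\label{par}
For every integer $N\ge0$, as $t\to0^+$,
\begin{equation}\label{exp}
K(t,x,x)=\sum_{m=0}^N\frac{(-t)^m}{m!}\,(L^mK_0)(t,0)
+O\bigl(t^{\frac{N+1}{4}-\frac d2}\bigr).
\end{equation}
\end{theorem}

For $d=2$ and $N=4n$, the coefficient of $t^{n-1}$ in this sum is exactly
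the expression in the main theorem of [P1] (Theorem 1.4 there).

\begin{theorem}[Polterovich]\label{main}
Let $d=2$, and let $(u,v)$ be coordinates centered at $x$ in which the metric
at the point $x$ equals $\rho_0(du^2+dv^2)$. In particular, one may take
conformal coordinates, $ds^2=\rho(u,v)(du^2+dv^2)$, with $\rho_0=\rho(0,0)$.
Then for every $n\ge1$
\begin{equation}\label{an}
a_n(x)=\sum_{m=n+1}^{4n}\sum_{k=n+1}^m\sum_{s=0}^{k-n}C_{nksm}\,
\rho_0^{k-n}\,\Delta^k\bigl(u^{2k-2n-2s}v^{2s}\bigr)\big|_{u=v=0},
\end{equation}
where
\begin{equation}\label{C}
C_{nksm}=\frac{(-1)^n}{4\pi^2}\sum_{l=0}^{m-k}
\frac{\Gamma(k+l-n-s+\frac12)\,\Gamma(s+m-k-l+\frac12)}
{k!\,l!\,(m-k-l)!\,(2k-2n-2s)!\,(2s)!}.
\end{equation}
\end{theorem}

The remaining coefficient, $a_0=1/4\pi$, is the case $N=0$ of (\ref{exp}).
Theorem \ref{main} is proved in section 3. Section 4, which is not needed for
that proof, deduces the invariant formulas of [P1] and [P2]. The Appendix
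checks the case $n=1$ by hand.

The shape of (\ref{exp}) is not new. Let
$\Delta_0=-\rho_0^{-1}\sum_i\partial_i^2$. Since
$\partial_tK_0=-\Delta_0K_0$, we have $(-L)^mK_0=X_mK_0$, where
$X_m=\sum_k(-1)^k\binom mk\Delta^k\Delta_0^{m-k}$ are the operators
introduced in [P1]. Hitrik and Polterovich ([HP1], Theorem 1.1) obtained the
corresponding expansion for Schr\"odinger operators on $\mathbb R^d$. They
deduced it from [P2], hence from [AK], and related it to Kantorovitz's
noncommutative Taylor formula ([Ka]). A direct treatment of Schr\"odinger
operators is given in [HP2].

Starting from the Gaussian of the frozen operator goes back to E.~E.~Levi.
The series $\sum(-t)^mL^m/m!$ is the familiar algebraic projection onto the
kernel of an operator satisfying $[L,t]=1$. What we add is that, applied to
$K_0$, this series is a true parametrix for a variable metric. The reason is
the elementary Lemma \ref{est}, which takes the place of the commutator
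estimates of [AK].

\section{Powers of the heat operator}

Choose a smooth function $\chi$, compactly supported in the coordinate chart
and equal to $1$ near $x$. The functions
$$
Y_m=L^m(\chi K_0),\qquad m\ge0,
$$
extended by zero outside the chart, are smooth on $(0,\infty)\times M$.
Below, $C$ denotes constants independent of the time and space variables.

\begin{lemma}\label{est}
For each $m\ge 0$ and $0<t\le1$,
$$
|Y_m(t,y)|\le C\,t^{-\frac{3m}{4}-\frac d2}\,e^{-\rho_0|y|^2/8t}.
$$
\end{lemma}

\noindent{\bf Proof.}
Consider terms $f(y)\,\partial^\alpha K_0$, where $\partial^\alpha$ is a
derivative in $y$, and $f$ is smooth, supported in
$\operatorname{supp}\chi$, and $O(|y|^\nu)$ for an integer $\nu\ge0$. Give
such a term the {\it weight} $2|\alpha|-\nu$. Since $\partial_t+\Delta_0$
annihilates $\partial^\alpha K_0$,
$$
L(f\,\partial^\alpha K_0)=f\,(\Delta-\Delta_0)\,\partial^\alpha K_0
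-2\sum_{i,j}g^{ij}\,\partial_if\;\partial_j\partial^\alpha K_0
+(\Delta f)\,\partial^\alpha K_0 .
$$
The second-order coefficients of $\Delta-\Delta_0$ vanish at $y=0$, and each
differentiation of $f$ lowers $\nu$ by at most one. So the right-hand side is
a sum of terms in which $(|\alpha|,\nu)$ has changed by
$$
(2,1),\quad(1,0),\quad(1,-1)\quad\text{or}\quad(0,-2),
$$
a negative $\nu$ being replaced by $0$. In every case the weight grows by at
most $3$. As $\chi K_0$ has weight $0$, the function $Y_m$ is a finite sum of
terms of weight at most $3m$.

Now $\partial^\alpha K_0$ equals $t^{-|\alpha|/2}K_0$ times a polynomial in
$y/\sqrt t$. Hence
$$
|f\,\partial^\alpha K_0|\le
C\,t^{-\frac{|\alpha|-\nu}{2}-\frac d2}\,e^{-\rho_0|y|^2/8t}.
$$
It remains to note that $|\alpha|-\nu\le\frac12(2|\alpha|-\nu)\le\frac{3m}2$.
\qed

\medskip

\noindent{\bf Proof of Theorem \ref{par}.}
By Lemma \ref{est}, the $m$-th summand in (\ref{exp}) is $O(t^{m/4-d/2})$.
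So the statement for one $N$ implies it for all smaller $N$, and we may
assume $N\ge2d$. Put
$$
P=\sum_{m=0}^N\frac{(-t)^m}{m!}\,Y_m .
$$
Then $P(t,x)$ is the sum in (\ref{exp}). Because $LY_m=Y_{m+1}$, the sum for
$LP$ telescopes, and Lemma \ref{est} bounds the one term that is left:
\begin{equation}\label{tel}
LP=\frac{(-t)^N}{N!}\,Y_{N+1},\qquad
\sup_M|LP(t,\cdot)|\le C\,t^{\frac{N+1}4-\frac d2-1}.
\end{equation}

The lemma also gives $\|t^mY_m\|_{L^1(M)}=O(t^{m/4})$. The term
$Y_0=\chi K_0$ is an approximate identity at $x$, since the volume density at
$x$ is $\rho_0^{d/2}$ and $\int_{\mathbb R^d}K_0\,\rho_0^{d/2}dy=1$. Thus, as
$t\to0^+$, $P(t,\cdot)$ stays bounded in $L^1(M)$ and tends to $\delta_x$
when tested against continuous functions.

Fix $t\le1$, and for $0<\tau<t$ set
$$
\varphi(\tau)=\bigl(e^{-(t-\tau)\Delta}P(\tau,\cdot)\bigr)(x)
=\int_MK(t-\tau,x,y)\,P(\tau,y)\,d\mathrm{vol}(y).
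$$
Then $\varphi(0^+)=K(t,x,x)$, $\varphi(t^-)=P(t,x)$, and
$\varphi'(\tau)=\bigl(e^{-(t-\tau)\Delta}(LP)(\tau,\cdot)\bigr)(x)$.
By (\ref{max}) and (\ref{tel}),
$$
|K(t,x,x)-P(t,x)|\le C\int_0^t\tau^{\frac{N+1}4-\frac d2-1}\,d\tau
=O\bigl(t^{\frac{N+1}4-\frac d2}\bigr),
$$
where the integral converges because $N\ge2d$. \qed

\section{The formula in dimension 2}

\noindent{\bf Proof of Theorem \ref{main}.}
We have $K_0=\gamma(t,u)\gamma(t,v)$, where
$\gamma(t,u)=(4\pi t)^{-1/2}e^{-\rho_0u^2/4t}$. Expand the exponential, use
$\Gamma(r+\frac12)=\sqrt\pi\,(2r)!/(4^rr!)$, and differentiate in $t$:
$$
(-\partial_t)^l\gamma(t,u)=\frac1{2\pi}\sum_{r=0}^\infty
\frac{(-\rho_0u^2)^r}{(2r)!}\,\Gamma(r+l+\tfrac12)\,t^{-r-l-\frac12}.
$$
Since $\partial_t$ commutes with $\Delta$, the binomial theorem and the
Leibniz rule give
$$
\frac{(-L)^m}{m!}K_0=\sum_{k=0}^m\frac{(-\Delta)^k}{k!}\sum_{l=0}^{m-k}
\frac{(-\partial_t)^l\gamma(t,u)}{l!}\cdot
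\frac{(-\partial_t)^{m-k-l}\gamma(t,v)}{(m-k-l)!}.
$$
Therefore the $m$-th summand in (\ref{exp}) equals
\begin{multline}\label{term}
\frac1{4\pi^2}\sum_{k=0}^m\ \sum_{r,s\ge0}\ \sum_{l=0}^{m-k}
\frac{(-1)^{k+r+s}\,\Gamma(r+l+\frac12)\,\Gamma(s+m-k-l+\frac12)}
{k!\,l!\,(m-k-l)!\,(2r)!\,(2s)!}\\
\times\rho_0^{r+s}\,\Delta^k(u^{2r}v^{2s})\big|_{u=v=0}\;t^{k-r-s-1}.
\end{multline}
Only $r+s\le k$ contributes, because $\Delta^k$ has order $2k$. So
(\ref{term}) is $t^{-1}$ times a polynomial in $t$.

Take $N=4n$ in (\ref{exp}). The remainder is $o(t^{n-1})$, so $a_n(x)$ is the
coefficient of $t^{n-1}$ in the sum of (\ref{term}) over $m\le4n$. This
coefficient consists of the terms with $r=k-n-s\ge0$. Those with $k=n$
vanish, since $\Delta^n1=0$. The others are the terms of
(\ref{an})--(\ref{C}). \qed

\section{Invariant expressions for $a_n(x)$}

Theorem \ref{main} restricts the metric only at the point $x$. It therefore
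contains the second formula of [P1] (Theorem 4.5 there), by the substitution
used in that paper. Let $\kappa$ be the Gaussian curvature, and put
$$
z=\kappa-\kappa(x),\qquad w=\Delta\kappa-(\Delta\kappa)(x).
$$
Let $E$, $F$, $G$ be the values at $x$ of $-\frac12\Delta(z^2)$,
$-\frac12\Delta(zw)$, $-\frac12\Delta(w^2)$.

\begin{theorem}[{[P1]}]
If $d=2$ and $dz$, $dw$ are linearly independent at $x$, then for $n\ge1$
\begin{multline*}
a_n(x)=\sum_{m=n+1}^{4n}\sum_{k=n+1}^m\sum_{s=0}^{k-n}\sum_{p=0}^{2s}
(-1)^p\binom{2s}{p}C_{nksm}\\
\times\frac{E^{n-k+p}F^{2s-p}}{(EG-F^2)^s}\,
\Delta^k\bigl(z^{2k-2n-p}w^p\bigr)(x).
\end{multline*}
\end{theorem}

\noindent{\bf Proof.}
As $z(x)=w(x)=0$, the numbers $E$, $F$, $G$ are $|dz|^2$,
$\langle dz,dw\rangle$, $|dw|^2$ at $x$. Hence $D=EG-F^2>0$. The coordinates
$u=\sqrt D\,z$ and $v=Ew-Fz$ satisfy $|du|^2=|dv|^2=ED$ and
$\langle du,dv\rangle=0$ at $x$. Apply (\ref{an}) with $\rho_0=1/(ED)$, and
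expand $v^{2s}$. \qed

\medskip

If we do not split $K_0$ into factors, we obtain the later formula of
Polterovich in any dimension. We keep the coordinates of Theorem \ref{par}
and write $q=\rho_0|y|^2$. In normal coordinates $q$ is the squared distance
from $x$.

\begin{theorem}[{[P2], [P3]}]
For every $d$ and all integers $n\ge0$ and $\omega\ge3n$,
\begin{equation}\label{closed}
a_n(x)=\frac{(-1)^n}{(4\pi)^{d/2}}\sum_{j=0}^{\omega}
\binom{\omega+\frac d2}{\omega-j}
\frac{\Delta^{j+n}(q^j)(x)}{4^j\,j!\,(j+n)!}.
\end{equation}
\end{theorem}

\noindent{\bf Proof.}
We have $K_0=(4\pi)^{-d/2}\sum_j(-q/4)^j\,t^{-j-d/2}/j!$. The sum in
(\ref{exp}) is the value at $y=0$ of
$$
\sum_{k=0}^N\frac{(-t)^k\Delta^k}{k!}
\sum_{i=0}^{N-k}\frac{(-t)^i\partial_t^i}{i!}\,K_0 .
$$
The inner operator multiplies $t^{-j-d/2}$ by
$$
\sum_{i=0}^{N-k}\binom{j+\frac d2+i-1}{i}=\binom{j+\frac d2+N-k}{N-k}.
$$
Take $N=\omega+n\ge4n$, so that the remainder is $o(t^{n-d/2})$. The terms
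containing $t^{n-d/2}$ are those with $k=j+n$, and they give (\ref{closed}).
\qed

\medskip

When $q$ is the squared distance, Weingart ([We]) showed that $\omega\ge n$
suffices; we do not reprove this refinement. It fails in conformal
coordinates, as the Appendix shows.

\section*{Appendix}

We test the case $d=2$, $n=1$, in which (\ref{an}) and (\ref{closed}) with
$\omega=3$ are the same coefficient of the same sum. Take conformal
coordinates with $\rho_0=1$, put $\zeta=u+iv$, and write
$$
1/\rho=1+\varepsilon\zeta+\bar\varepsilon\bar\zeta+b|\zeta|^2
+c\zeta^2+\bar c\bar\zeta^2+O(|\zeta|^3).
$$
Then $\Delta=-4\rho^{-1}\partial_\zeta\partial_{\bar\zeta}$ and
$\kappa(x)=2(b-|\varepsilon|^2)$. At the origin one finds
\begin{gather*}
\Delta^2|\zeta|^2=16b,\qquad
\Delta^3|\zeta|^4=-256\,(5b+4|\varepsilon|^2),\\
\Delta^4|\zeta|^6=18432\,(7b+11|\varepsilon|^2).
\end{gather*}
Formula (\ref{closed}) with $\omega=3$ gives
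$$
4\pi a_1(x)=-12b+\tfrac{16}3(5b+4|\varepsilon|^2)-2(7b+11|\varepsilon|^2)
=\tfrac23(b-|\varepsilon|^2).
$$
This is the classical value $a_1=\kappa/12\pi$. With $\omega=2$ one would get
$\frac23b+\frac{16}3|\varepsilon|^2$ instead. So already for $n=1$ the upper
limit $4n$ in (\ref{an}) cannot be lowered.

\section*{References}

\noindent[AK] S. Agmon and Y. Kannai, On the asymptotic behavior of spectral
functions and resolvent kernels of elliptic operators, Israel J. Math. 5
(1967), 1--30.

\smallskip\noindent[Gr] A. Grigor'yan, Heat kernel and analysis on manifolds,
AMS/IP Stud. Adv. Math. 47, Amer. Math. Soc., (2009).

\smallskip\noindent[HP1] M. Hitrik and I. Polterovich, Regularized traces and
Taylor expansions for the heat semigroup, J. London Math. Soc. 68 (2003),
402--418; arXiv:math/0105163.

\smallskip\noindent[HP2] M. Hitrik and I. Polterovich, Resolvent expansions
and trace regularizations for Schr\"odinger operators, Contemp. Math. 327
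(2003).

\smallskip\noindent[Ka] S. Kantorovitz, $C^n$-operational calculus,
non-commutative Taylor formula and perturbation of semigroups, J. Funct.
Anal. 113 (1993), 139--152.

\smallskip\noindent[LX] K. Liu and H. Xu, Heat kernel coefficients on
K\"ahler manifolds, arXiv:1311.5510, (2013).

\smallskip\noindent[MP] S. Minakshisundaram and \AA. Pleijel, Some properties
of the eigenfunctions of the Laplace-operator on Riemannian manifolds,
Canadian J. Math. 1 (1949), 242--256.

\smallskip\noindent[P1] I. Polterovich, A commutator method for computation
of heat invariants, arXiv:math/9805047, (1998).

\smallskip\noindent[P2] I. Polterovich, Heat invariants of Riemannian
manifolds, Israel J. Math. 119 (2000), 239--252; arXiv:math/9905073.

\smallskip\noindent[P3] I. Polterovich, Combinatorics of the heat trace on
spheres, arXiv:math/0105072, (2001).

\smallskip\noindent[We] G. Weingart, A characterization of the heat kernel
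coefficients, arXiv:math/0105144, (2001).

\end{document}
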